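\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nb}{\overline\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\en}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\EA}{\mathsf E_A}
\newcommand{\Eu}{\mathsf E_u}
\newcommand{\EC}{\mathsf E_C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative centre rigidity]{A short proof of quantitative centre
rigidity in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Kao and Lien proved an $L^2$ bound for the centre, angle and shape
defects of stable boundaries with almost constant mean curvature in the
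Riemannian approximations of $\mathbb H^n$. We give a short, self-contained
proof. It uses one test function, adapted to the approximating metric, whose
second variation is minus a sum of squares up to an error of the required size.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The theorem}
On $\mathbb H^n=\mathbb C^n\times\mathbb R$, with coordinates $(z,t)$ and
$z=x+\ii y$, let
\[
 X_l=\partial_{x_l}+y_l\partial_t,\qquad
 Y_l=\partial_{y_l}-x_l\partial_t,\qquad T=\partial_t .
\]
Let $g_\eps$ be the metric making $X_l,Y_l,\eps T$ orthonormal, and put
$JX_l=Y_l$, $JY_l=-X_l$, $JT=0$. We identify horizontal vectors with their
coefficients in $\mathbb C^n$, so that $J=\ii$ on them. Their inner product
does not depend on $\eps$.

Let $\Omega$ have finite Riemannian perimeter. On its reduced boundary, let
$\sigma_1$ be the $g_1$-perimeter measure and write the outer $g_1$-unit normal
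as $N^1=\cos u\,\nu+\sin u\,T$, with $|u|\le\pi/2$ and $\nu$ a horizontal unit
vector. Set
\[
 \Phi=(\cos^2u+\eps^2\sin^2u)^{1/2},\qquad d\mu=\Phi\,d\sigma_1,\qquad
 d\sigma_H=\cos u\,d\sigma_1 .
\]
The total masses of $\mu$ and $\sigma_H$ are the normalized Riemannian
perimeter $P_\eps(\Omega)$ and the horizontal perimeter $P_0(\Omega)$.

Where the boundary is smooth and noncharacteristic ($\cos u>0$), let $\cH$ be
its horizontal tangent bundle, and put $\alpha=\tan u$ and $\be=J\nu$. The
horizontal shape operator and the reconstructed centre $(z_c,t_c)$ are
\begin{gather}
 A^HX=X\nu+\alpha\bigl(JX+\ip X\be\nu\bigr)\qquad(X\in\cH),\label{AH}\\
 z_c=z-\cos^2u\,\nu-\sin u\cos u\,\be,\qquad
 t_c=t+\ip{Jz_c}z-\tfrac12(u+\sin u\cos u),\label{centre}
\end{gather}
where $X\nu$ is the componentwise derivative. With $\nabla_H$ and $D_H$
denoting the gradient and differential along $\cH$, the three defects are
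\[
 \EC=D_H(z_c,t_c),\qquad \EA=A^H-I-\be\otimes\be,\qquad \Eu=\nabla_Hu+\be .
\]
Norms of linear maps are Hilbert--Schmidt norms.

\begin{theorem}\label{main}
Let $n\ge1$ and let $\cK$ be a compact subset of a bounded open set
$U\subset\mathbb H^n$. There are $C,\delta_*>0$, depending only on $n,\cK,U$,
with the following property. Let $\eps>0$ and $h\in C^2(U)$ satisfy
\[
 \delta:=\eps^2+\|h-2n\|_{C^2(U)}\le\delta_* .
\]
Let $\Omega\subset\cK$ have finite Riemannian perimeter and $|\Omega|>0$.
Assume:
\begin{enumerate}
\item[(i)] A smooth, outward-oriented hypersurface
$\Sigma\subset\partial^*\Omega$ carries $\sigma_1$. On its noncharacteristic
part $\Sigma^*$ there are $\eta_\ell\in C_c^1(\Sigma^*)$ with
$0\le\eta_\ell\le1$, $\eta_\ell\to1$ $\sigma_1$-a.e.\ on $\Sigma$, and
$\int_\Sigma|d\eta_\ell|_{g_1}^2\,d\sigma_1\to0$.
\item[(ii)] $\Omega$ is stationary for $P_\eps(\Omega)-\int_\Omega h\,dx$, and
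the Hessian is nonnegative on all $g_1$-normal speeds in $C_c^2(\Sigma^*)$
with zero $\sigma_1$-integral.
\end{enumerate}
Then
\begin{equation}\label{goal}
 \int_{\Sigma^*}\bigl(|\EC|^2+|\cos u\,\EA|^2+|\Eu|^2\bigr)\,d\mu
 +P_\eps(\Omega)-P_0(\Omega)\le C\delta|\Omega| .
\end{equation}
\end{theorem}

\subsection*{Previous results}
For $n\ge2$, and with the smaller measure $\sigma_H$ in place of $\mu$, this is
the main theorem of Chen, Kao and Lien \cite[Theorem~4.1]{CKL}, stated there
for each member of a family $(\Omega_j,\eps_j,h_j)$. It belongs to their work
on Pansu's isoperimetric conjecture \cite{CKLstable,CKLiso}. To my knowledge
theirs is the only proof. It compares the Riemannian second variation with the
horizontal one, for which \cite{CKLstable} gives an exact identity. The
horizontal mean curvature is not prescribed, so the comparison leaves several
residual terms. These are handled by a three-profile contraction, a polynomial
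estimate in the mean curvature error, a decomposition into polar caps, and an
extension of the ambient Hessian across the singular set. A variant for smooth
surfaces in $\mathbb H^1$, under a different stability assumption, is proved by
a similar comparison in \cite[\S2]{CKLone}.

Espinar and Mira \cite{EM} proved that closed stable surfaces of constant mean
curvature in Riemannian $\mathbb H^1$ are rotational spheres. Their argument is
two-dimensional: it evaluates the second variation by Gauss--Bonnet and
concludes that the genus is zero.

\subsection*{What is new}
We give a proof that needs none of the four steps just listed, and no
horizontal second variation. We work in $g_\eps$ alone and follow the scheme of
Barbosa and do Carmo \cite{BdC}. The new ingredient is Lemma~\ref{key}, an exact
algebraic identity valid for every $n$ and $\eps$. It turns the stability
inequality for one function into the sum of squares \eqref{squares}. The
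horizontal defects enter only at the end, through a pointwise bound. The larger
measure $\mu$ and the case $n=1$ come at no extra cost.

Several ideas come from earlier work. The profile $1+p\arctan p$ in the test
function is due to Torralbo and Urbano \cite{TU}. It is corrected by a dilation
in \cite{CKLstable,CKL}, where its argument is $\alpha$. For $n=1$ our test
function is the one in \cite{EM}, which also computes the integrals \eqref{II}
and \eqref{III} for closed surfaces and constant $h$. Lemma~\ref{key} is a
Riemannian counterpart of the horizontal centre identity of \cite{CKLstable},
and its tensor $E$ is modelled on the Abresch--Rosenberg shape operator
\cite{AR,ET}. No result of these papers is assumed. We use only the
Gauss--Green theorem, the Codazzi equation, and the classical first variation
formulas for area and mean curvature.

\section{The Jacobi operator}

Take $\delta_*\le1/2$. By (i), $\Sigma\setminus\Sigma^*$ is null, so we replace
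$\Sigma$ by $\Sigma^*$. From now on the metric is $g_\eps$, with connection
$\nb$. The operators $\nabla,\Div,\Delta$ are those of $\Sigma$, and $\int$
means $\int_\Sigma\cdot\,d\mu$. Note that $\mu$ is $\eps$ times the area measure
of $g_\eps$. The constants in $C$ and $O(\cdot)$ depend only on $n,\cK,U$.

The field $\xi=\eps T$ is a unit Killing field. Since $[X_l,Y_l]=-2T$, Koszul's
formula gives $\nb_VV'=\ip{V'}TJV+\ip VTJV'-\ip{JV}{V'}T$ for left-invariant
$V,V'$. This yields the standard formulas
\begin{equation}\label{ambient}
\begin{gathered}
 \nb_V\xi=\eps^{-1}JV,\qquad (\nb_VJ)V'=\ip{V'}TV-\ip V{V'}T,\\
 \Ric(V,V')=(2n+2)\ip VT\ip{V'}T-2\eps^{-2}\ip V{V'} .
\end{gathered}
\end{equation}
The outer unit normal is $N=c\,\nu+\zeta\xi$, where
\[
 c=\frac{\cos u}\Phi=(1+\eps^2\alpha^2)^{-1/2},\qquad
 \zeta=\eps p,\qquad p=\ip NT=c\alpha,\qquad c^2+\zeta^2=1 .
\]
Let $AX=\nb_XN$ be the shape operator, and define the tangent fields
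\[
 Z=JN=c\,\be,\qquad S=\xi^\top=\eps c^2(T-\alpha\nu),\qquad
 W=AZ-2Z-\eps^{-1}S .
\]
Then $|Z|=|S|=c$, $Z\in\cH$ and $S\perp\cH$. By the formula for $\nb$ and
\eqref{AH},
\begin{equation}\label{block}
 \ip{AX}{X'}=\ip{c\,X\nu+pJX}{X'}=c\ip{A^HX}{X'}\qquad(X,X'\in\cH).
\end{equation}

Let $D=z\cdot\partial_z+2t\partial_t$ be the dilation field and put
$\phi=\ip DN$. The fields $T,N,Z,D$ have coordinate components bounded
independently of $\eps$, so
\[
 h-2n,\ Th,\ Nh,\ Zh,\ Dh=O(\delta)\quad\text{on }\Sigma .
\]
Since $\ip VN\,d\mu=g_1(V,N^1)\,d\sigma_1$, Gauss--Green applies to the fluxes
$\int\ip VN$. For $V=D$, for $V=(Dh)D$, and for the horizontal field
$V=z\cdot\partial_z$, it gives
\begin{equation}\label{GG}
 \int\phi=(2n+2)|\Omega|,\qquad \int\phi\,Dh=O(\delta)|\Omega|,\qquad
 2n|\Omega|\le C\mu(\Sigma).
\end{equation}

The first variation of the functional along $V$ is $\int(H-h)\ip VN$, where
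$H=\tr A$. So stationarity gives $H=h$. Put
\[
 L=\Delta+q,\qquad q=|A|^2+\Ric(N,N)+Nh .
\]
Under a deformation with velocity $V$, the mean curvature changes at the rate
$\dot H=V^\top H-(\Delta+|A|^2+\Ric(N,N))\ip VN$. Equivalently,
\begin{equation}\label{lin}
 L\ip VN=Vh-\dot H .
\end{equation}
Hence the Hessian on the $g_1$-normal speed $\Phi v$, for which $\ip VN=v$, is
$-\int vLv$. So (ii) gives
\begin{equation}\label{stab}
 \mathcal I(v):=\int\bigl(|\nabla v|^2-qv^2\bigr)\ge0
 \qquad\text{if }v\in C_c^\infty(\Sigma)\text{ and }\int v=0 .
\end{equation}

\begin{lemma}\label{basic}
On $\Sigma$,
\begin{gather}
 \nabla\zeta=AS-\eps^{-1}Z,\qquad \Div S=-h\zeta,\qquad \Div Z=2np,\label{first}\\
 \Div W=Zh+2(h-2n)p,\label{divW}\\
 \Div D^\top=2n+c^2-h\phi,\qquad S\phi-D^\top\zeta=\zeta c^2,\label{dil}\\
 Lp=Th,\qquad L\phi=hc^2+2S\zeta+Dh .\label{Jac}
\end{gather}
\end{lemma}

\begin{proof}
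Differentiating $\zeta=\ip N\xi$ and $S=\xi-\zeta N$ gives the first two
identities. For tangent $X$, \eqref{ambient} gives $\nb_XZ=JAX+pX$. As $J$ is
skew and $A$ is symmetric, $\Div Z=2np$ and $\ip A{\nabla Z}=hp$. As
$\Ric(N,Z)=0$, the contracted Codazzi equation gives $\Div(AZ)=Zh+hp$, and
\eqref{divW} follows.

The flow $(z,t)\mapsto(e^sz,e^{2s}t)$ of $D$ pulls $g_\eps$ back to
$e^{2s}g_{\eps e^{-s}}$. Hence $\ip{\nb_VD}V=|V|^2+\ip V\xi^2$, which gives
$\Div D^\top$. By the symmetry of $A$ and $[\xi,D]=2\xi$,
\[
 S\phi-D^\top\zeta=\ip{\nb_SD-\nb_{D^\top}\xi}N
 =\ip{[\xi,D]}N-\zeta\ip{\nb_ND}N=2\zeta-\zeta(1+\zeta^2)=\zeta c^2 .
\]

For \eqref{Jac} we use \eqref{lin}. The Killing field $T$ has $\dot H=0$. For
$D$, the pullback formula gives $\dot H=-H-\eps\partial_\eps H$, where
$\partial_\eps$ varies the metric and keeps $\Sigma$ fixed. By \eqref{block},
$\ip{AS}S=S\zeta$ and $d\zeta=\eps c^3d\alpha$,
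\[
 H=c\tr A^H+c^{-2}S\zeta=c\tr A^H+\eps^2c^3\,d\alpha(T-\alpha\nu).
\]
Here $A^H,\alpha,\nu$ do not depend on $\eps$, while
$\eps\partial_\eps c=-\zeta^2c$ and
$\eps\partial_\eps(\eps^2c^3)=(2c^2-\zeta^2)\eps^2c^3$. Therefore
$\eps\partial_\eps H=-\zeta^2H+2S\zeta$, and $-\dot H=hc^2+2S\zeta$.
\end{proof}

The cutoffs allow us to treat $\Sigma$ as if it were closed.

\begin{lemma}\label{cut}
\textup{(a)} $\int|A|^2<\infty$.

\textup{(b)} If $f$ is smooth and bounded, $Lf\in L^1$ and $\int f=0$, then
$\int fLf\le0$.

\textup{(c)} If $V\in L^2$ is a smooth tangent field and $\Div V\in L^1$, then
$\int\Div V=0$.
\end{lemma}

\begin{proof}
Since $g_\eps\ge g_1$ and $\mu\le\sigma_1$, we have
$\int|\nabla\eta_\ell|^2\to0$. So (c) follows from
$\int\eta_\ell\Div V=-\int\ip{\nabla\eta_\ell}V$.

Fix $\psi\in C_c^\infty(\Sigma)$ with $\int\psi=1$. For
$v\in C_c^\infty(\Sigma)$ and $m=\int v$, applying \eqref{stab} to $v-m\psi$
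gives $\mathcal I(v)+2m\int vL\psi+m^2\mathcal I(\psi)\ge0$. By approximation
this holds for $v\in C_c^1(\Sigma)$. Take $v=\eta_\ell f$ with $f$ smooth and
bounded. Integration by parts gives
$\mathcal I(\eta_\ell f)=\int(f^2|\nabla\eta_\ell|^2-\eta_\ell^2fLf)$, so
\[
 \int\eta_\ell^2\,fLf\le\int f^2|\nabla\eta_\ell|^2
 +C'\Bigl|\int\eta_\ell f\Bigr|
\]
with $C'$ independent of $\ell$. Dominated convergence gives (b). For (a), take
$f=1$, note that $L1-|A|^2$ is bounded, and use Fatou's lemma.
\end{proof}

\section{An algebraic identity}

Put $w=\arctan p$, $\rho=(1+p^2)^{-1}$ and $k=(1+\eps^2)^{-1}$. Then
\begin{equation}\label{scalar}
 \nabla w=\rho\nabla p,\qquad \rho(1-kc^2)=k\eps^2=1-k .
\end{equation}
Define
\begin{align*}
 B&=k\bigl(Z\otimes Z-S\otimes S+\eps^{-1}(Z\otimes S+S\otimes Z)\bigr),
 &E&=A-I-B,\\
 M&=k(Z-\eps S),&G&=\nabla w+M .
\end{align*}
The quantities $E$ and $G$ are our Riemannian shape and angle defects. Since
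$\rho\le1$ and $|Z|\le1$,
\begin{equation}\label{coercive}
 \en:=\rho|E|^2+2\rho\ip{EZ}G+2|G|^2\ \ge\ \tfrac13\bigl(\rho|E|^2+|G|^2\bigr).
\end{equation}

\begin{lemma}\label{key}
We have $\rho ES=\eps G$ and
\begin{equation}\label{keyid}
 \rho\bigl(|A|^2+\Ric(N,N)\bigr)+2\ip{\nabla w+\rho W}{\nabla w}
 =2n+\en+2\rho(h-2n).
\end{equation}
\end{lemma}

\begin{proof}
As $Z$ and $S$ are orthogonal and have length $c$,
\[
 \tr B=0,\quad |B|^2=2k\eps^{-2}c^4,\quad
 BS=kc^2(\eps^{-1}Z-S),\quad BZ=kc^2(Z+\eps^{-1}S).
\]
By \eqref{first} and \eqref{scalar},
\begin{align*}
 \rho ES&=\rho\nabla\zeta+\rho(1-kc^2)(\eps^{-1}Z-S)=\eps G,\\
 \rho W&=\rho EZ-\rho(1-kc^2)(Z+\eps^{-1}S)=\rho EZ+M-Z .
\end{align*}
Expanding both sides and using $1-k\eps^2=k$ shows that
$\ip EB=\ip{EZ}M+\eps^{-1}\ip{ES}{M+Z}$. Hence
\[
 b:=\rho\ip EB=\rho\ip{EZ}M+\ip G{M+Z}.
\]
Now use $A=I+B+E$, $\tr E=h-2n$ and $\Ric(N,N)=2np^2-2\eps^{-2}c^2$. With
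\eqref{scalar}, these give
\[
 \rho\bigl(|A|^2+\Ric(N,N)\bigr)=2n+\rho|E|^2+2\rho(h-2n)+2b-2kc^2 .
\]
On the other hand,
\[
 \ip{\nabla w+\rho W}{\nabla w}=\ip{\rho EZ+G-Z}{G-M}
 =\rho\ip{EZ}G+|G|^2-b+kc^2 .
\]
Add twice the last identity to the preceding one.
\end{proof}

\section{The test function}

Let $F=1+p\arctan p$. Then $F\ge1$ and $|p|\le2F$. With primes denoting $d/dp$,
\[
 |F'|\le\pi/2,\qquad F-pF'=\rho,\qquad F''=2\rho^2,\qquad (pF+w)'=2F .
\]

\begin{lemma}\label{three}
The functions $LF$ and $L\phi$ are integrable, and
\begin{align}
 \int FLF&=\int\bigl(2n+\en+|\nabla w|^2\bigr)+O(\delta)\int F,\label{I}\\
 \int\phi LF=\int FL\phi&=\int\bigl(2n-\ip{\nabla w}Z\bigr)+O(\delta)\int F,
 \label{II}\\
 \int\phi L\phi&=\int\bigl(2n+|Z|^2+(2n-c^2)\zeta^2\bigr)+O(\delta)|\Omega|.
 \label{III}
\end{align}
\end{lemma}

\begin{proof}
We first compute pointwise. Put $R=\rho q+2|\nabla w|^2$. The chain rule and
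$Lp=Th$ give
\[
 LF=R+F'\,Th,\qquad \Delta w=-pR+\rho\,Th .
\]
Since $F=1+pw$, it follows that $FLF=R-w\Delta w+O(\delta)F$. By \eqref{divW},
$\Div(F'W)=2\rho\ip W{\nabla w}+O(\delta)F$. So \eqref{keyid} reads
$R+\Div(F'W)=2n+\en+O(\delta)F$, and
\begin{equation}\label{I'}
 FLF+\Div(F'W+w\nabla w)=2n+\en+|\nabla w|^2+O(\delta)F .
\end{equation}

Next, $\Div\bigl(\eps(pF+w)S\bigr)=2F\,S\zeta-h\zeta^2F-\eps^2hpw$ by
\eqref{first}. Thus \eqref{Jac} gives
\begin{equation}\label{II'}
\begin{aligned}
 FL\phi-\Div\bigl(\eps(pF+w)S\bigr)&=hF+\eps^2h(F-1)+F\,Dh=2nF+O(\delta)F\\
 &=2n-\ip{\nabla w}Z+\Div(wZ)+O(\delta)F ,
\end{aligned}
\end{equation}
where the last step uses $\Div Z=2np$.

Finally, $L\phi-Dh=h(1+\zeta^2)+2\Div(\zeta S)$. So \eqref{dil} gives
\begin{equation}\label{III'}
\begin{aligned}
 \phi L\phi-\Div\bigl(2\phi\zeta S-(1+\zeta^2)D^\top\bigr)
 &=(1+\zeta^2)(2n+c^2)-2\zeta^2c^2+\phi\,Dh\\
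 &=2n+|Z|^2+(2n-c^2)\zeta^2+\phi\,Dh .
\end{aligned}
\end{equation}
Also $FL\phi-\phi LF=\Div(F\nabla\phi-\phi\nabla F)$.

For fixed $\eps$, the functions $p,F,\phi$ are bounded, and their gradients are
bounded by a multiple of $1+|A|$. So is every vector field under a divergence
above. By the displayed formulas, these divergences, $LF$ and $L\phi$ are
bounded by a multiple of $1+|A|^2$. By Lemma~\ref{cut}(a) and (c), all terms
are integrable and the divergences integrate to zero. Integrate
\eqref{I'}--\eqref{III'} and use \eqref{GG} for $\int\phi\,Dh$.
\end{proof}

Let $\kappa=\int F\big/\int\phi>0$, so that $\int F=(2n+2)\kappa|\Omega|$. The
function
\[
 f=F-\kappa\phi
\]
has zero integral, so $\int fLf\le0$ by Lemma~\ref{cut}(b). Adding \eqref{I},
\eqref{II} and \eqref{III} with the coefficients $1$, $-2\kappa$ and $\kappa^2$,
we get
\begin{equation}\label{squares}
 \int\Bigl(\en+|\nabla w+\kappa Z|^2+2n(1-\kappa)^2
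 +(2n-c^2)\kappa^2\zeta^2\Bigr)\le C\delta(\kappa+\kappa^2)|\Omega| .
\end{equation}
By the last part of \eqref{GG}, the right side is at most
$C\delta|\Omega|+C\delta(1-\kappa)^2\mu(\Sigma)$. Choose $\delta_*$ so that
$C\delta_*\le1$ here, and absorb the second term. Since $2n-c^2\ge2n-1\ge1$,
\[
 \int\bigl(\en+(1-\kappa)^2+\kappa^2\zeta^2\bigr)\le C\delta|\Omega| .
\]
Now $(1-\kappa)^2+\kappa^2\zeta^2\ge\zeta^2/2\ge(1-c)/2$ and
$\int(1-c)=P_\eps(\Omega)-P_0(\Omega)$. With \eqref{coercive}, we obtain
\begin{equation}\label{Riem}
 \int\bigl(\rho|E|^2+|G|^2\bigr)+P_\eps(\Omega)-P_0(\Omega)\le C\delta|\Omega| .
\end{equation}
We also have $(1-\kappa)^2\mu(\Sigma)\le C|\Omega|\le C\mu(\Sigma)$, so
$\kappa\le C$ and
\begin{equation}\label{area}
 \mu(\Sigma)\le\int F\le C|\Omega| .
\end{equation}

\section{The horizontal defects}

Theorem~\ref{main} follows from \eqref{Riem}, \eqref{area} and the next
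pointwise bound.

\begin{lemma}
If $\eps^2\le1/2$, then
$|\EC|^2+|\cos u\,\EA|^2+|\Eu|^2\le C\bigl(\rho|E|^2+|G|^2+\eps^2\bigr)$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho(c^2+p^2)=1-\eps^2p^2\rho$. Both $\lambda$ and $k$ lie in
$[1-\eps^2,1]$. From $\tan u=\alpha=p/c$ and $d\alpha=c^{-3}dp$ we get
\[
 \cos^2u=\frac{\rho c^2}\lambda,\qquad \nabla u=\frac{\nabla w}{\lambda c}.
\]

\emph{Angle.} The projection of $G$ to $\cH$ is $G_\cH=\nabla_Hw+kc\,\be$.
Therefore
\[
 \Eu=\frac{G_\cH}{\lambda c}+\Bigl(1-\frac k\lambda\Bigr)\be,\qquad
 |\Eu|\le\frac{2|G|}c+2\eps^2 .
\]
Since $\eps G=\rho ES$, we have $\zeta^2|G|^2=p^2\rho^2|ES|^2\le\rho c^2|E|^2$.
Hence
\[
 \frac{|G|^2}{c^2}=|G|^2+\frac{\zeta^2|G|^2}{c^2}\le|G|^2+\rho|E|^2 .
\]

\emph{Shape.} By \eqref{block}, the $\cH\times\cH$ block of $E$ is
$E_\cH=cA^H-I-kc^2\,\be\otimes\be$. Thus
\[
 c\,\EA=E_\cH+(1-c)I-(c-kc^2)\,\be\otimes\be .
\]
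As $kc^2\le c\le1$, both scalar coefficients lie between $0$ and $1-kc^2$. By
\eqref{scalar}, $\rho(1-kc^2)^2\le\eps^2$. So
$|\cos u\,\EA|^2\le2\rho|c\,\EA|^2\le C(\rho|E|^2+\eps^2)$.

\emph{Centre.} We differentiate \eqref{centre}, as in \cite[\S2]{CKLstable}. In
complex notation $z_c=z-\nu/(1-\ii\alpha)$, and for $X\in\cH$, \eqref{AH} reads
\[
 X\nu=\EA X+(1-\ii\alpha)X+\ii(1+\ii\alpha)\ip X\be\nu .
\]
Using $Xz=X$, $X\alpha=(1+\alpha^2)Xu$ and $Xt=-\ip{Jz}X$, we find
\begin{align*}
 Xz_c&=-\frac{\EA X}{1-\ii\alpha}
       -\ii\,\frac{1+\ii\alpha}{1-\ii\alpha}\,\ip\Eu X\,\nu,\\
 Xt_c&=\ip{J(Xz_c)}z+\ip{J(z_c-z)}X-\cos^2u\,Xu
      =\ip{J(Xz_c)}z-\cos^2u\,\ip\Eu X .
\end{align*}
Since $|1-\ii\alpha|^{-1}=\cos u$ and $z$ is bounded on $\cK$, this gives
$|\EC|\le C(|\cos u\,\EA|+|\Eu|)$.
\end{proof}

\end{document}
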